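# On the Determinant of the Conformal Laplacian and the Dirac Operator in Even Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every even dimension, Branson's conjecture on the $\zeta$-regularized determinants of the conformal Laplacian and the squared Dirac operator holds for all conformal metrics uniformly close to the round one. No condition is imposed on derivatives. For the conformal Laplacian we also obtain sharp global inequalities for metrics depending on one variable, on $S^1\times S^{n-1}$ and on the ball.

**Contents.** 1 Introduction. 2 Generalities. 3 Main results.

## 1 Introduction

In [LT], Lesch and Tolksdorf reduced the $\zeta$-regularized determinant of an elliptic boundary value problem on an interval to a finite determinant, extending [BFK]. They left open its dependence on the leading coefficient. In higher dimensions the basic case of this dependence is a conformal change of metric, and the central question is which metric is extremal. Let $Y$ be the conformal Laplacian and $D$ the Dirac operator. The question was answered on $S^2$ by Onofri [On] (see also [OPS]), on $S^4$ by Branson, Chang and Yang [BCY], and on $S^6$ by Branson [Br1]. This led to the following statement, which we quote in the form given in [Mø].

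**Branson's conjecture.** *Let $n$ be even. Among conformal metrics on $S^n$ with the standard volume, $(-1)^{n/2}\det Y$ and $(-1)^{n/2+1}\det D^2$ are minimal exactly at the round metrics.*

The proofs for $n\le6$ combine an explicit heat coefficient with sharp inequalities such as Beckner's [Be]. For $n\ge8$, the best published result known to us is due to Møller [Mø], who builds on Okikiolu [Ok]. He shows that the round metric is a local extremum along smooth curves of metrics, not necessarily conformal ones, outside an undetermined finite-dimensional space of directions. Møller and Ørsted [MØ] remove such exceptional spaces for conformally invariant functionals, but in even dimensions the determinant is not one of these.

Our main result, Theorem 3.3, proves the conjecture for both operators and every even $n\ge 8$ in a $C^0$-neighbourhood of the round metric, together with a stability estimate in $H^{n/2}$. Thus there are no exceptional conformal directions, and the curvature of the competing metrics may be arbitrarily large. Theorems 3.5 and 3.7 need no smallness. In every even dimension $n\geq4$ they identify the extremal metric for $\det Y$ among the $SO(n)$-invariant conformal metrics on $S^1\times S^{n-1}$, and among those on the ball which are Euclidean near the boundary.

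We do not prove the full conjecture. The neighbourhood in Theorem 3.3 depends on $n$, and the two global theorems require symmetry.

The proofs avoid computing heat coefficients. On the sphere we write the Hessian as a double residue. An antisymmetry cancels all pole contributions and leaves a finite sum of positive integrals (Proposition 3.1). The starting point, second order perturbation of the spectrum, is standard; compare [Mo, Ok]. The global results combine the variation formula of [LT] with trace formulas of Zakharov–Faddeev and Marchenko–Ostrovskii type [ZF, MO]. Our use of Jensen's formula in Lemma 3.6 is modelled on the sum rules of Killip and Simon [KS].

Section 2 collects notation and auxiliary facts. Section 3 contains the theorems and their proofs.

## 2 Generalities

Throughout, $n=2k\ge4$. The constants $c,C>0$ depend only on $n$.

### 2.1 Regularized integrals

If the integrand has poles, $\mathrm{f.p.}\!\int$ denotes the constant term, as $\varepsilon\to0$, of the integral over the points at distance greater than $\varepsilon$ from the poles. We write $\operatorname{res}R$ for the coefficient of $\mu^{-1}$ in the Laurent expansion of $R(\mu)$ at infinity. For real $\mu$ put
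$$\Psi_a(\mu):=\log\Big|\frac{\mu+a}{\mu-a}\Big| .$$

**Lemma 2.1.** *Let $a>0$, and let $R$ be a rational function whose poles $p$ are real and different from $\pm a$. Then*
$$\operatorname{res}(R\Psi_a)=\mathrm{f.p.}\!\int_{-a}^aR\,d\mu+\sum_p\operatorname{Res}_p(R\Psi_a).$$

*Proof.* For polynomials use $\Psi_a(\mu)=\int_{-a}^a(\mu-y)^{-1}dy$ for $|\mu|>a$. For $R=(\mu-p)^{-1}$ the left side is $0$, and the two terms on the right are $-\Psi_a(p)$ and $\Psi_a(p)$. Differentiation in $p$ covers higher poles. ∎

For $p\in\{0,\frac12,1,\dots\}$ we define
$$C_p(\chi):=-\,\mathrm{f.p.}\!\int_{\max(0,\,p-1/2)}^{p+1/2}\chi(\mu)\cot\pi(\mu-p)\,d\mu .$$
For $p>0$ we have
$$C_p(\chi)=\int_0^{1/2}\big(\chi(p-y)-\chi(p+y)\big)\cot\pi y\,dy. \tag{2.1}$$
If $G$ is smooth and even with $G(0)\ge0$, then $\cot\pi\mu\le1/(\pi\mu)$ gives
$$C_0(G/\mu)\ge\frac2\pi\,G(0)+\int_0^{1/2}\big(G(0)-G(\mu)\big)\frac{\cot\pi\mu}{\mu}\,d\mu. \tag{2.2}$$

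### 2.2 The $\zeta$-regularized determinant in a conformal class

Let $(M,g)$ be closed. Let $A$ be either $Y=\Delta+\frac{n-2}{4(n-1)}\mathrm{scal}$ or $D^2$, and assume $A>0$. We put $\zeta(s)=\operatorname{Tr}A^{-s}$, $\det A=e^{-\zeta'(0)}$, $g_\omega=e^{2\omega}g$ and
$$F(\omega):=\log\det A_{g_\omega}-\log\det A_g .$$
By conformal covariance, $Y_{g_\omega}$ is unitarily equivalent to $e^{-\omega}Y_ge^{-\omega}$, and $D_{g_\omega}$ to $e^{-\omega/2}D_ge^{-\omega/2}$.

Let $U(g)$ be the $t^0$ coefficient of the fibre trace of the heat kernel of $A_g$ on the diagonal. We use the following facts from [BØ] and [Br2, Sec. 2]. First,
$$\frac d{d\tau}\Big|_{\tau=0}F(\omega+\tau\phi)=-2\int_M\phi\,U(g_\omega)\,dv_{g_\omega}. \tag{2.3}$$
Second, $\zeta(0)=\int U\,dv$ is conformally invariant. Third, $e^{n\omega}U(g_\omega)$ is a universal polynomial in the covariant derivatives of $d\omega$ and of the curvature of $g$, and each monomial contains at most $n$ derivatives of $\omega$.

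On the round unit sphere $(S^n,g_0)$ we denote mean values by $\langle\cdot\rangle$ and normalize $L^2$ accordingly.

**Lemma 2.2.** *On $(S^n,g_0)$ we have $F(\omega)=-2\zeta(0)\langle\omega\rangle+\sum_{N\ge2}F_N(\omega)$. The sum is finite, $F_N$ is homogeneous of degree $N$, and*
$$|F_N(\omega)|\le C\,\|\omega\|_\infty^{N-2}\,\|\omega\|_{H^k}^2 .$$

*Proof.* Integrate (2.3) along $\tau\omega$. Then $F_N$ is a linear combination of integrals of contractions of $\nabla^{j_1}\omega\otimes\dots\otimes\nabla^{j_N}\omega$ with $\sum j_r\le2k$. After integration by parts we may assume that all $j_r\le k$. Choose integers $i_r$ with $j_r\le i_r\le k$ and $\sum i_r=2k$. Now apply Hölder's inequality with the exponents $2k/i_r$, and the Gagliardo–Nirenberg inequality
$$\|\omega\|_{W^{i,2k/i}}\le C\|\omega\|_\infty^{1-i/k}\|\omega\|_{H^k}^{i/k},\qquad 0\le i\le k. \qquad ∎$$

### 2.3 Spherical harmonics

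Fix $\ell\ge1$ and put $h=\ell/2$, $\alpha=k-\frac12$. For $i=0,1,2$ let
$$\Lambda_i=\{-h+\tfrac i2,\ -h+\tfrac i2+1,\ \dots,\ h-\tfrac i2\},$$
$$f_i(\mu)=\frac{\Gamma(\mu+h+\alpha+\frac i2)\,\Gamma(\mu-h+\frac i2)}{\Gamma(\mu-h-\alpha+1-\frac i2)\,\Gamma(\mu+h+1-\frac i2)},\qquad
B_i(\mu)=\prod_\pm\frac{\Gamma(h+\alpha+\frac i2\pm\mu)}{\Gamma(h+1-\frac i2\pm\mu)} .$$
Each $f_i$ is an odd rational function whose poles are simple and form the set $\Lambda_i$. The reflection formula and the functional equation of $\Gamma$ give
$$f_i(\mu)=(-1)^{k+i+1}B_i(\mu)\cot\pi(\mu-h+\tfrac i2), \tag{2.4}$$
$$f_2(\mu+\tfrac12)-f_2(\mu-\tfrac12)=(n+1)\,\mu f_1(\mu). \tag{2.5}$$
The trigamma function is decreasing, so $B_i$ is positive, even and log-concave for $|\mu|<h+1-\frac i2$. Hence $B_i$ decreases on $[0,h+1-\frac i2)$.

Let $\phi$ be a real spherical harmonic of degree $\ell$ with $\langle\phi^2\rangle=1$. For two eigenvalues of an operator, with eigenprojections $P,P'$, we call $\operatorname{Tr}(P\phi P'\phi)$ their *weight*.

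**The conformal Laplacian.** On harmonics of degree $j$ we have $Y=\nu^2-\frac14$, where $\nu=j+\alpha$. The projection $\Pi_j$ has the Gegenbauer kernel $\frac\nu\alpha C_j^\alpha(x\cdot y)$. Thus the weight of the degrees $j,j'$ is $\frac{\nu\nu'}{\alpha(\ell+\alpha)}$ times the coefficient of $C^\alpha_\ell$ in $C_j^\alpha C_{j'}^\alpha$.

This coefficient is given by Dougall's linearization formula [AAR, Thm. 6.8.2]. Write $\nu=\mu-\eta$ and $\nu'=\mu+\eta$. The weight vanishes unless $\eta\in\Lambda_0$, and for large $\mu$ it equals
$$w=c_\ell\,(\mu^2-\eta^2)\,B_0(\eta)f_0(\mu),\qquad c_\ell:=\frac{\ell!}{\alpha\,\Gamma(\alpha)^2\,\Gamma(\ell+2\alpha)} . \tag{2.6}$$

**The Dirac operator.** Trivialize the spinor bundle by Killing spinors (see [Bä]). Then $D=\Omega+\alpha+\frac12$ on $\mathbb C^{2^k}$-valued functions, where
$$\Omega=\pm\sum_{a<b}\gamma_a\gamma_bL_{ab},\qquad (\Omega+\alpha)^2=\Delta+\alpha^2 .$$
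Here the $\gamma_a$ are Clifford matrices for $\mathbb R^{n+1}$ and the $L_{ab}$ are the rotation fields. The eigenvalues of $D$ are $x+\frac12$ with $x=\pm\nu$, and the projections are $\Pi_j(x+\alpha+\Omega)/2x$.

The matrices $\gamma_a\gamma_b$ are traceless and mutually orthogonal. As operators,
$$-2\sum_{a<b}L_{ab}\,\phi\,L_{ab}=\Delta\circ\phi+\phi\circ\Delta-\ell(\ell+2\alpha)\phi .$$
Therefore the weight of $x+\frac12$ and $x'+\frac12$ is
$$\frac{2^kw}{8xx'}\,(x+x'-\ell)(x+x'+\ell+2\alpha).$$
We relabel so that the absolute values of these two eigenvalues are $\mu-\eta$ and $\mu+\eta$. For large $\mu$, the nonzero weights are then
$$\begin{aligned}&2^{k-1}c_\ell\,B_0(\eta)f_1(\mu),\quad\eta\in\Lambda_0,&&\text{for each of the two pairs of equal signs},\\&2^{k-1}c_\ell\,B_1(\eta)f_0(\mu),\quad\eta\in\Lambda_1,&&\text{for each of the two pairs of opposite signs}.\end{aligned} \tag{2.7}$$

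### 2.4 Periodic problems on a line segment

Let $q>0$ be smooth and $L$-periodic. Let $e^{\pm\theta(q)}$, with $\theta>0$, be the Floquet multipliers of $\psi''=q\psi$. Let $G_q$ be the periodic Green function of $-\partial_t^2+q$. The boundary matrix $\mathcal R$ of [LT] has determinant $2-2\cosh\theta$. So the variation formula $\delta\log\det_\zeta=\delta\log\det\mathcal R$ of [LT, Prop. 3.1] reads
$$\int_0^L\delta q\;G_q(t,t)\,dt=\coth(\theta/2)\,\delta\theta. \tag{2.8}$$

As $\lambda\to\infty$ we have the classical WKB expansions
$$G_{\lambda^2q}(t,t)\sim\sum_{j\ge0}\lambda^{-1-2j}G_j(q)(t),\qquad\theta(\lambda^2q)\sim\sum_{j\ge0}\lambda^{1-2j}\theta_j(q).$$
They are uniform on compact families of $q$ and may be differentiated in parameters. Here $\theta_j=\int_0^L\vartheta_j\,dt$, where $\vartheta_j(q)$ is a linear combination of terms $q^{1/2-j}\prod_r(q^{(i_r)}/q)$ with $\sum i_r=2j$. In particular, $\vartheta_1=q'^2/(32q^{5/2})$. By (2.8),
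$$\delta\theta_j=\int_0^L\delta q\;G_j\,dt. \tag{2.9}$$

Let $\gamma(q)\ge0$ be the logarithm of the spectral radius of the monodromy of $\psi''+q\psi=0$. The next lemma is classical [MO]. We include the proof because we need the argument again.

**Lemma 2.3.** *For $j\ge1$,*
$$\theta_j(q)=(-1)^{j-1}\frac2\pi\int_0^\infty x^{2j-2}\gamma(x^2q)\,dx .$$

*Proof.* If $\operatorname{Re}\lambda>0$, the equation $\psi''=\lambda^2q\psi$ has no multiplier of modulus one. Otherwise a Floquet solution would satisfy $\int|\psi'|^2+\lambda^2\int q|\psi|^2=0$. So $\gamma(-\lambda^2q)$ is a positive harmonic function in this half-plane, and it is continuous up to the boundary. Its Poisson representation gives, for $\lambda>0$,
$$\theta(\lambda^2q)=\lambda\theta_0+\frac2\pi\int_0^\infty\frac{\lambda\,\gamma(x^2q)}{\lambda^2+x^2}\,dx .$$
Compare this with the expansion as $\lambda\to\infty$. Since $\gamma\ge0$, monotone convergence identifies the moments one after another. ∎

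## 3 Main results

### 3.1 The sphere

Put $\sigma=(-1)^k$ if $A=Y$, and $\sigma=(-1)^{k+1}$ if $A=D^2$. The quadratic form $F_2$ of Lemma 2.2 is rotation invariant. Hence
$$\sigma F_2(\omega)=\sum_\ell H_\ell\,\|\omega_\ell\|_2^2,$$
where $\omega_\ell$ is the component of $\omega$ of degree $\ell$. For $\eta>0$ we put
$$Q_\eta(\mu)=(\eta^2-\mu^2)(\eta^2+\mu^2-\tfrac14),\qquad\chi_\eta=B_0Q_\eta/\mu .$$

**Proposition 3.1.** *Let $\ell\ge1$. In the sums below, $p$ runs through $\Lambda_0$. For $A=Y$,*
$$H_\ell=c_\ell\sum_{0<\eta\in\Lambda_0}\frac{B_0(\eta)}\eta\Big[C_\eta(\chi_\eta)+2\sum_{0\le p<\eta}C_p(\chi_\eta)\Big]. \tag{3.1}$$
*For $A=D^2$,*
$$H_\ell=2^{k+1}c_\ell\Big[\frac1{n+1}\sum_{0<\eta\in\Lambda_0}\frac{B_0(\eta)}\eta\,C_\eta(B_2)+\sum_{0<\eta\in\Lambda_1}\eta B_1(\eta)\sum_{0\le p<\eta}C_p(B_0/\mu)\Big]. \tag{3.2}$$

*Proof.* Let $(T,r)$ be $(Y,2)$ or $(D,1)$, and let $\phi$ be as in Section 2.3. Put $T_\tau=e^{-r\tau\phi/2}Te^{-r\tau\phi/2}$. The $\zeta$-function of the metric $e^{2\tau\phi}g_0$ is $\zeta_\tau(s)=\operatorname{Tr}|T_\tau|^{-2s/r}$.

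For large $\operatorname{Re}s$ we have $\partial_\tau\zeta_\tau=2s\operatorname{Tr}(\phi|T_\tau|^{-2s/r})$. Differentiating once more,
$$\partial_\tau^2\zeta_\tau\big|_{\tau=0}=-rs\sum_{\lambda,\lambda'}w(\lambda,\lambda')\,(\lambda+\lambda')\,\frac{|\lambda|^{-2s/r}-|\lambda'|^{-2s/r}}{\lambda-\lambda'} .$$
Here $w$ is the weight of the eigenvalues $\lambda,\lambda'$ of $T$, and the quotient is a derivative when $\lambda=\lambda'$. Since the heat expansion can be differentiated in $\tau$, this identity continues analytically in $s$.

By (2.6) and (2.7), the sum consists of finitely many series, in each of which $\mu$ runs through a progression of step one. The summand, including the factor $-rs$, has an expansion $2s^2\mu^{-2s}\sum_ib_i(s)\mu^{-i}$ with entire coefficients. Moreover $\sum b_i(0)\mu^{-i}$ is the expansion of $wK$, where
$$K=\frac{\lambda+\lambda'}{\lambda-\lambda'}\log\Big|\frac\lambda{\lambda'}\Big|,\qquad K=2\ \text{ if }\lambda=\lambda' .$$
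Only the term $i=1$ produces a pole of the $\mu$-sum at $s=0$, namely $b_1(0)/2s$. Consequently
$$F_2(\phi)=-\tfrac12\sum\operatorname{res}(wK), \tag{3.3}$$
where the sum is over the finitely many series.

*The case $A=Y$.* Here
$$K(\mu,\eta)=\frac{\mu^2+\eta^2-\frac14}{2\mu\eta}\log\Big|\frac{(\mu+\eta)^2-\frac14}{(\mu-\eta)^2-\frac14}\Big| .$$
This function is symmetric in $\mu,\eta$, even in each variable, and real analytic near $\Lambda_0\times\Lambda_0$. For $\eta>0$ the logarithm equals $\Psi_{\eta+1/2}+\Psi_{\eta-1/2}$.

Apply Lemma 2.1 to (3.3). For $\eta=0$ the function $wK$ is rational and contributes only residues. By (2.4), the residues add up to a multiple of
$$\sum_{\mu,\eta\in\Lambda_0}B_0(\mu)B_0(\eta)\,(\mu^2-\eta^2)\,K(\mu,\eta),$$
which vanishes by antisymmetry. The integrals that remain are
$$F_2(\phi)=c_\ell\sum_{0<\eta\in\Lambda_0}\frac{B_0(\eta)}\eta\;\mathrm{f.p.}\Big(\int_0^{\eta+1/2}+\int_0^{\eta-1/2}\Big)\frac{Q_\eta f_0}\mu\,d\mu .$$
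Insert (2.4) and cut the integrals at the points $p\pm\frac12$. This gives (3.1).

*The case $A=D^2$.* Now $K=\frac\mu\eta\Psi_\eta(\mu)$ for equal signs, and $K=\frac\eta\mu\Psi_\eta(\mu)$ for opposite signs. Thus
$$F_2(\phi)=-2^{k-1}c_\ell\operatorname{res}\Big[\sum_{\eta\in\Lambda_0}B_0(\eta)f_1(\mu)\frac\mu\eta\Psi_\eta(\mu)+\sum_{\eta\in\Lambda_1}B_1(\eta)f_0(\mu)\frac\eta\mu\Psi_\eta(\mu)\Big].$$
We have $\Psi_\eta(\mu)=\Psi_\mu(\eta)$, and the residue of $f_i$ at a pole is $(-1)^{k+i+1}B_i/\pi$. So the residues which Lemma 2.1 produces from the two sums cancel.

For the integrals in the first sum, (2.5) and (2.4) give
$$\mathrm{f.p.}\!\int_{-\eta}^\eta\mu f_1\,d\mu=\frac2{n+1}\,\mathrm{f.p.}\!\int_{\eta-1/2}^{\eta+1/2}f_2\,d\mu=\frac{2(-1)^k}{n+1}\,C_\eta(B_2).$$
In the second sum,
$$\mathrm{f.p.}\!\int_{-\eta}^\eta \frac{f_0}\mu\,d\mu=2(-1)^k\sum_{0\le p<\eta}C_p(B_0/\mu).$$
The terms $\eta$ and $-\eta$ are equal, and (3.2) follows. ∎

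**Proposition 3.2.** *Let $A=Y$ and $n\ge4$, or $A=D^2$ and $n\ge8$. Then*
$$H_\ell-H_1\ge c\,\ell^{\,n}\qquad\text{for all }\ell\ge2 .$$

*Proof.* **Step 1: every term in (3.1) and (3.2) is positive.** The function $\chi_\eta$ is positive on $(\eta-\frac12,\eta)$ and negative on $(\eta,\eta+\frac12)$. So $C_\eta(\chi_\eta)>0$ by (2.1).

If $p<\eta$, then $\eta\ge1$ and $q_0:=Q_\eta(0)\ge\frac34$. Since $Q_\eta=q_0+\mu^2/4-\mu^4$, we have
$$(Q_\eta/\mu)'=-q_0\mu^{-2}-3\mu^2+\tfrac14<0 .$$
Thus $\chi_\eta$ is a product of two positive decreasing functions on $(0,\eta)$, and $C_p(\chi_\eta)>0$ for $0<p<\eta$. On $[0,\frac12]$ we have $B_0Q_\eta\le B_0(0)(q_0+\mu^2/4)$, so (2.2) gives
$$C_0(\chi_\eta)\ge B_0(0)\Big(\frac{2q_0}\pi-\frac1{8\pi}\Big)>0 .$$

The terms $C_p(B_0/\mu)$ are positive by (2.1) and (2.2), because $B_0$ decreases. Finally, $B_2$ is positive and decreasing on $[0,h)$ and negative on $(h,h+\frac12]$. Hence $C_\eta(B_2)>0$.

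**Step 2: $H_\ell>H_1$ for $\ell\geq 2$.** Let $Z_\ell$ be the term containing $C_h(\chi_h)$ in (3.1), or $C_h(B_2)$ in (3.2). Then $H_1=Z_1$, and $H_\ell\ge Z_\ell$ by Step 1. It suffices to show that $Z_\ell$ is strictly increasing in $\ell$.

Both $\chi_h$ and $B_2$ change sign at $h$. By (2.1), $Z_\ell$ is therefore an integral over $|y|<\frac12$ of $|\chi_h(h+y)|$ or $|B_2(h+y)|$ against a positive factor. Put
$$S_\ell(y)=\frac{\Gamma(\ell+\alpha)\,\Gamma(\ell+\alpha+y)}{\Gamma(\ell+2\alpha)\,\Gamma(\ell+y)} .$$
Inserting the definitions, we find that up to a positive function of $y$ which is independent of $\ell$, the integrand is
$$S_\ell(y)\Big(2-\frac{1-4y^2}{\ell(\ell+2y)}\Big)\quad\text{for }Y,\qquad\qquad S_\ell(y)\,\frac{\ell+\alpha+y}\ell\quad\text{for }D^2 .$$
The first expression increases with $\ell$, since the bracket is positive and increasing and
$$\frac{S_{\ell+1}}{S_\ell}=1+\frac{\alpha(\alpha-y)}{(\ell+2\alpha)(\ell+y)}>1 .$$
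For the second, the ratio of consecutive values is
$$\frac{\ell(\ell+\alpha)(\ell+\alpha+1+y)}{(\ell+1)(\ell+2\alpha)(\ell+y)}=1+\frac{\ell\big(\alpha^2-\alpha-(\alpha+1)y\big)-2\alpha y}{(\ell+1)(\ell+2\alpha)(\ell+y)} .$$
The last numerator is at least $\alpha^2-\frac52\alpha-\frac12$, which is positive for $\alpha\ge\frac72$.

**Step 3: growth.** For large $\ell$, keep only the terms with $p\in\{1,\frac32\}$ and $h/4\le\eta\le h/2$. Their number is at least $c\ell$. By Stirling's formula, $c_\ell\ge c\,\ell^{2-n}$, and $B_i\ge c\,\ell^{n-3+2i}$ on $[0,h/2]$. The monotonicity of $B_0$ and (2.1) give
$$C_p(\chi_\eta)\ge c\,\ell^{n+1},\qquad C_p(B_0/\mu)\ge c\,\ell^{n-3}.$$
In both cases $H_\ell\ge c\,\ell^n$ for large $\ell$. Together with Step 2, this proves the assertion. ∎

For a conformal diffeomorphism $\varphi$ of $S^n$, we define $\omega^\varphi$ by $\varphi^*(e^{2\omega}g_0)=e^{2\omega^\varphi}g_0$.

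**Theorem 3.3.** *Let $n\ge8$ be even. There are $\varepsilon,c>0$ with the following property. Let $g=e^{2\omega}g_0$ be a smooth metric on $S^n$ with the volume of $g_0$, and suppose $\|\omega\|_\infty\le\varepsilon$. Then*
$$(-1)^{n/2}\log\frac{\det Y_g}{\det Y_{g_0}}\ \ge\ c\,\inf_\varphi\|\omega^\varphi\|^2_{H^{n/2}},$$
$$(-1)^{n/2+1}\log\frac{\det D^2_g}{\det D^2_{g_0}}\ \ge\ c\,\inf_\varphi\|\omega^\varphi\|^2_{H^{n/2}} .$$
*Either left side vanishes only if $g$ is the pull-back of $g_0$ by a conformal diffeomorphism. The same conclusion holds if $g$ is critical for either determinant among conformal metrics of the same volume.*

*Proof.* The functional
$$\mathcal E(\omega):=\sigma\Big(F(\omega)+\frac{2\zeta(0)}n\log\langle e^{n\omega}\rangle\Big)$$
is unchanged by adding constants to $\omega$ and by $\omega\mapsto\omega^\varphi$. It equals $\sigma F$ when the volume is standard. For $\langle\psi\rangle=0$ and $\|\psi\|_\infty\le1$, Lemma 2.2 gives
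$$\mathcal E(\psi)=\sum_{\ell\ge1}\big(H_\ell+n\sigma\zeta(0)\big)\|\psi_\ell\|_2^2+O\big(\|\psi\|_\infty\|\psi\|_{H^k}^2\big). \tag{3.4}$$

Let $\varphi_a$, $a\in\mathbb R^{n+1}$, $|a|<1$, be the usual conformal dilations. They satisfy $\varphi_a^*g_0=e^{2u_a}g_0$ with
$$u_a=\log\frac{\sqrt{1-|a|^2}}{1-a\cdot x}=a\cdot x+O(|a|^2).$$
Since $\mathcal E(u_a)=0$, formula (3.4) forces
$$n\sigma\zeta(0)=-H_1. \tag{3.5}$$

Now let $\|\omega\|_\infty\le\varepsilon$. We have $\omega^{\varphi_a}=\omega\circ\varphi_a+u_a$. So the continuous map
$$a\mapsto a-(n+1)\langle x\,\omega^{\varphi_a}\rangle$$
is bounded by $(n+1)\varepsilon+C|a|^2$. For small $\varepsilon$ it maps the ball $|a|\le2(n+1)\varepsilon$ into itself, and by Brouwer's theorem it has a fixed point $a$.

Put $\varphi=\varphi_a$ and $\psi=\omega^\varphi-\langle\omega^\varphi\rangle$. Then $\psi$ has no components of degree $0$ or $1$, and $\|\psi\|_\infty\le C\varepsilon$. By (3.4), (3.5) and Proposition 3.2,
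$$\mathcal E(\omega)=\mathcal E(\psi)\ge(c-C\varepsilon)\|\psi\|_{H^k}^2 .$$
The volume condition gives $\langle\omega^\varphi\rangle=-\frac1n\log\langle e^{n\psi}\rangle=O(\|\psi\|_2^2)$. Hence $\|\omega^\varphi\|_{H^k}\le C\|\psi\|_{H^k}$. For small $\varepsilon$ this proves the inequalities and the equality case.

The same estimates, applied to each homogeneous term, show that
$$\frac d{d\tau}\Big|_{\tau=1}\mathcal E(\tau\psi)\ge(2c-C\varepsilon)\|\psi\|^2_{H^k}.$$
So $\psi=0$ at a critical metric. ∎

**Example.** For $A=Y$ and $n=4$, formula (3.1) gives
$$H_1=\frac13\int_0^1\mu^2(1-\mu^2)\,d\mu=\frac2{45}.$$
By (3.5) this recovers the known value $\zeta(0)=-1/90$ on $S^4$.

### 3.2 Metrics depending on one variable

From now on $A=Y$. Consider the product metric on $(\mathbb R/L\mathbb Z)\times S^{n-1}$. On spherical harmonics $Y$ acts as $-\partial_t^2+\nu^2$, where $\nu=k-1,k,\dots$ has multiplicity
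$$d(\nu)=\frac2{(n-2)!}\prod_{i=0}^{k-2}(\nu^2-i^2)=\sum_{j=2}^kd_j\,\nu^{2j-2},\qquad(-1)^{k-j}d_j>0 .$$

**Proposition 3.4.** *If $\omega=\omega(t)$ and $W=e^{2\omega}$, then*
$$F(\omega)=-\sum_{j=2}^kd_j\int_0^\infty\nu^{2j-2}\,\theta_j(\nu^2+W)\,d\nu .$$

*Proof.* Let $\phi=\phi(t)$ and $N>k$. The integral $\int\phi\,U(g_\omega)\,dv_{g_\omega}$ is the coefficient of $z^{-N}$, as $z\to\infty$, in
$$\operatorname{Tr}\,\phi\,(Y_{g_\omega}+z)^{-N}=\frac12\sum_{\nu\in\mathbb Z}d(\nu)\,\frac{(-\partial_z)^{N-1}}{(N-1)!}\int_0^L\phi W\,G_{\nu^2+zW}(t,t)\,dt .$$
Here we used that $d$ is even and vanishes at the integers $|\nu|\le k-2$.

Insert the expansion of $G$, which is uniform in $\nu$. Each $G_j(\nu^2+zW)$ is smooth for $z>0$ and homogeneous of degree $-1-2j$ in $(\nu,\sqrt z)$. By Poisson summation, replacing the sum over $\nu$ by an integral causes an error $O(z^{-\infty})$.

The product of $\nu^{2i-2}$ and $G_j$ then contributes a multiple of $z^{i-j-N}$. So only $i=j$ matters, and
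$$\int\phi\,U\,dv=\sum_jd_j\int_0^\infty\nu^{2j-2}\int_0^L\phi W\,G_j(\nu^2+W)\,dt\,d\nu .$$
The $\nu$-integrands are $O(\nu^{-3})$. By (2.3) and (2.9), the two sides of the assertion have the same variation. Both vanish at $\omega=0$. ∎

**Theorem 3.5.** *Let $n\ge4$ be even, and let $\omega=\omega(t)$ be smooth on $(\mathbb R/L\mathbb Z)\times S^{n-1}$. Then*
$$(-1)^{n/2}F(\omega)=\frac4{\pi(n-2)!}\int_0^\infty\!\!\int_0^\infty\prod_{i=0}^{k-2}(\kappa^2+i^2)\;\gamma\big(\kappa^2+m^2e^{2\omega}\big)\,\frac{dm}m\,d\kappa .$$
*In particular $(-1)^{n/2}F(\omega)\ge0$, with equality only for constant $\omega$. Moreover, no nonconstant $\omega(t)$ is critical for $F$.*

*Proof.* Insert Lemma 2.3 into Proposition 3.4 and substitute $\kappa=x\nu$, $m=x$. This gives the formula.

Suppose that $\theta_j(q)=0$ for some $j\ge1$. Then $\gamma(x^2q)=0$ for all $x$, by Lemma 2.3. Hence $\theta_1(q)=0$, and $q$ is constant. Thus for nonconstant $W$, all the terms $d_j\theta_j(\nu^2+W)$ have the strict sign $(-1)^{k-1}$. This settles the equality case.

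Finally, integration by parts gives
$$\frac d{d\tau}\Big|_{\tau=0}\int_0^\infty\nu^{2j-2}\theta_j(\nu^2+W+\tau)\,d\nu=-\big(j-\tfrac32\big)\int_0^\infty\nu^{2j-4}\theta_j(\nu^2+W)\,d\nu .$$
So the derivative of $F$ along $W+\tau$ does not vanish unless $W$ is constant. ∎

To treat the ball we must allow $\omega$ to have a nonzero mean slope. For $j\ge2$ put
$$e_j:=(-1)^{j-1}\int_0^\infty\nu^{2j-2}\,\vartheta_j(\nu^2+e^{2\omega})\,d\nu .$$
This expression is unchanged when a constant is added to $\omega$. Hence it is a polynomial $e_j(v)$ in $v=\omega'$ and the derivatives of $v$.

**Lemma 3.6.** *If $v$ is smooth and $L$-periodic with mean value $\beta>0$, then*
$$\int_0^Le_j(v)\,dt\ge L\,e_j(\beta).$$

*Proof.* Put $W=e^{2\omega}$ and $b=e^{\beta L}$, so that $W(t+L)=b^2W(t)$. By homogeneity,
$$\int_0^Le_j(v)\,dt=(-1)^{j-1}\int_1^b\nu^{2j-2}\int_{\mathbb R}\vartheta_j(\nu^2+W)\,dt\,d\nu. \tag{3.6}$$

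*The trace formula.* Let $q=\nu^2+W$. The Liouville transformation $y=\int\sqrt q\,dt$ turns $\psi''=\lambda^2q\psi$ into a Schrödinger equation whose potential is integrable together with all its derivatives. Let $a(\lambda)$ be its reciprocal transmission coefficient.

The function $a$ is holomorphic for $\operatorname{Re}\lambda>0$. It has no zeros there, because $q>0$ excludes decaying solutions. It is continuous up to $i\mathbb R\setminus\{0\}$, where $|a|\ge1$. As $\lambda\to+\infty$,
$$\log a\sim\sum_{j\ge1}\lambda^{1-2j}\int_{\mathbb R}\vartheta_j(q)\,dt .$$

We claim that $|a|\ge1$ in the whole half-plane. If $q$ is constant near $\pm\infty$, then $a$ is meromorphic at $0$ and the claim follows from the minimum principle. Our $q$ can be approximated by such functions so that the potentials converge in $L^1$, and the claim passes to the limit.

Now argue as in Lemma 2.3 with the harmonic function $\log|a|$. Its boundary measure may have an atom at $0$, but this does not affect the moments with $j\ge2$. Hence
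$$(-1)^{j-1}\int_{\mathbb R}\vartheta_j(q)\,dt=\frac2\pi\int_0^\infty x^{2j-2}\log|a(ix)|\,dx. \tag{3.7}$$

*The reflection coefficient.* Fix $\kappa>0$. For $\operatorname{Im}z\ge0$, $z\ne0$, let $\psi$ be the solution of $\psi''+(\kappa^2+zW)\psi=0$ which decays at $+\infty$, or which is outgoing if $z>0$. As $t\to-\infty$ we have $\psi\sim c_+e^{i\kappa t}+c_-e^{-i\kappa t}$. Put $\rho_\kappa(z)=c_-/c_+$.

The identity $(\operatorname{Im}\bar\psi\psi')'=-\operatorname{Im}z\;W|\psi|^2$ shows that $|\rho_\kappa|\le1$. So $\rho_\kappa$ is holomorphic in the upper half-plane and continuous up to $\mathbb R\setminus\{0\}$. It is unimodular for $z<0$, and $|a(ix)|^{-2}=1-|\rho_{x\nu}(x^2)|^2$. Thus (3.6) and (3.7) give
$$\int_0^Le_j(v)\,dt=-\frac1\pi\int_0^\infty\kappa^{2j-2}\int_{\kappa/b}^\kappa\log\big(1-|\rho_\kappa(m^2)|^2\big)\,\frac{dm}m\,d\kappa. \tag{3.8}$$

*Jensen's formula.* Translation by $L$ yields $\rho_\kappa(b^2z)=e^{-2i\kappa L}\rho_\kappa(z)$. Therefore
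$$\tilde\rho(z):=(-z)^{i\kappa/\beta}\rho_\kappa(z)$$
is holomorphic on the annulus obtained from the upper half-plane by identifying $z$ with $b^2z$. It is unimodular on the boundary circle $z<0$.

If $v\equiv\beta$, every translation is a symmetry and $\tilde\rho$ is constant. Deforming $v$ linearly to $\beta$ shows that, in general, $\tilde\rho$ has winding number zero on that circle.

By Jensen's formula, the mean of $\log|\tilde\rho|$ over the circle $\arg z=\xi$ is convex in $\xi$. We have just seen that it vanishes at $\xi=\pi$, together with its derivative. So it is nonnegative at $\xi=0$. In other words, the mean of $\log|\rho_\kappa(m^2)|$ over a period of $\log m$ is at least $-\pi\kappa/\beta$.

The function $u\mapsto-\log(1-e^{2u})$ is convex and increasing for $u<0$. Hence (3.8) is at least
$$-\frac{\beta L}\pi\int_0^\infty\kappa^{2j-2}\log\big(1-e^{-2\pi\kappa/\beta}\big)\,d\kappa .$$
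This is the value of (3.8) for $v\equiv\beta$. ∎

**Theorem 3.7.** *Let $n\ge4$ be even. Let $\omega$ be a smooth radial function on the Euclidean unit ball which vanishes near the boundary. Then the determinants with Dirichlet boundary conditions satisfy*
$$(-1)^{n/2}\log\frac{\det Y_{e^{2\omega}dx^2}}{\det Y_{dx^2}}\ge0,$$
*with equality only for $\omega=0$.*

*Proof.* Formula (2.3) remains valid, since $\omega$ vanishes near the boundary. With $|x|=e^t$, the metric is $e^{2(t+\omega)}(dt^2+g_{S^{n-1}})$. The function $u=d\omega/dt$ and all its derivatives are $O(e^{2t})$ as $t\to-\infty$.

Put $e=\sum_j|d_j|e_j$, and let $E(\beta)$ be the value of $e$ at the constant function $\beta$. Since $U$ is local, Proposition 3.4 identifies $-2(-1)^kU\,dv$, integrated over $S^{n-1}$, with the Euler–Lagrange expression of $e$. Integrating (2.3) along $\tau\omega$, and then by parts in $t$, we obtain
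$$(-1)^kF(\omega)=\int_{-\infty}^0\big(e(1+u)-E(1)-E'(1)\,u\big)\,dt .$$

To show that this is nonnegative, we may cut off $u$ near $-\infty$. Extend it periodically with a large period $L$. Lemma 3.6 gives
$$\int\big(e(1+u)-E(1)\big)\,dt\ge L\Big(E\big(1+L^{-1}\textstyle\int u\,dt\big)-E(1)\Big).$$
The right side tends to $E'(1)\int u\,dt$ as $L\to\infty$, and the inequality follows.

In the case of equality, $\omega$ is a minimizer and solves $U=0$. This is an ordinary differential equation in $t$ of order $n$. Its leading coefficient is a universal constant, which is nonzero because $H_\ell$ grows like $\ell^n$ (Proposition 3.2). Since $\omega$ vanishes near $t=0$, it vanishes identically. ∎

Lemma 3.6 compares a metric with the cone of the same mean slope. On the sphere the slope passes from $+1$ to $-1$, and the volume enters the problem. For this reason the method does not decide Branson's conjecture outside the neighbourhood of Theorem 3.3, even for rotationally symmetric metrics.
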